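\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\Tcw{T^\mathrm{cw}}
\newcommand\bord{\mathrm{Bord}_{2,1}^\mathrm{def,top}}
\newcommand\din{\partial_\mathrm{in}}
\newcommand\cyc{{\circlearrowleft}}

\begin{document}

\title{Lattice field theories with defects\\ and the Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Davydov, Kong and Runkel that
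Frobenius algebras with trace pairing, bimodules and junction conditions define
a two-dimensional topological field theory with defects. We evaluate their state
sum on an arbitrary cell decomposition, using a basis of matrix units. The cells
enter the answer only through the Euler characteristics of the regions between
the defects. Independence of the decomposition, in the interior and on the
boundary, and the gluing law can then be read off from one formula.

No local moves are used. The proof covers every ground field, all genera and
arbitrary junctions.
\end{abstract}

\tableofcontents

\section{Introduction}

A two-dimensional topological field theory (TFT) can be specified by a local
recipe: cut a surface into polygons, attach tensors built from an algebra to the
pieces, and contract \cite{BP,FHK}. Davydov, Kong and Runkel extended this recipe
to surfaces with defects, where algebras describe the phases and bimodules the
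domain walls between them. Their first main result \cite[Thm.\,3.8]{DKR} says that
the outcome is a symmetric monoidal functor on defect bordisms.

The substance of the theorem is that the answer does not remember the polygons.
One can try to see this in two ways.
\begin{enumerate}
\item
One can \emph{compare} decompositions. In \cite[Sec.\,3.6]{DKR} this takes three
steps. The state sum is shown to be invariant under a list of local moves. These
moves are argued to connect any two decompositions with the same boundary, using a
theorem of Kirillov \cite{Ki} and a common refinement along the walls. Finally,
maps attached to cylinders are used to change the decomposition of the boundary.
Parts of the last two steps are only sketched there. The related constructions
known to us also rest on local moves, see \cite{LP} for free boundaries,
\cite{KJY,RS} for defect lines and \cite{CR,CRS} for orbifolds.
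\item
One can \emph{evaluate} the state sum on a single, arbitrary decomposition and
observe that the decomposition has dropped out.
\end{enumerate}
We follow the second route. After extending the ground field, every algebra is a
sum of matrix algebras, and the contraction leaves one free matrix index at each
vertex. Inside a region carrying a block of size $n$, vertices then contribute $n$,
edges $n^{-1}$ and polygons $n$. The product is a power of $n$ whose exponent is an
Euler characteristic. Apart from linear algebra, this argument needs only
Wedderburn's theorem and the homotopy invariance and additivity of the Euler
characteristic. All three steps above disappear.

For closed surfaces without defects the count is well known. The resulting value
$\sum_i n_i^{\chi}$ goes back to the first papers on lattice TFT \cite{BP,FHK}, and
the bookkeeping of indices is that of 't~Hooft's double lines \cite{tH}. Closest to
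our argument is Snyder's evaluation in matrix units \cite[Sec.\,5]{Sn}, from which
we take the idea of moving the indices to the vertices. Sums over colourings of
regions and lines are familiar from Jones' graph planar algebras \cite{Jo}, and
Euler weights for defect TFTs are studied in \cite{CRS,CM}. What we add is the
evaluation in the presence of walls, junctions and boundary circles, and its use as
a proof of the whole theorem.

Section \ref{sec:setup} recalls the construction. The proof occupies sections
\ref{sec:matrix}--\ref{sec:functor}: the formula is lemma \ref{lem:formula}, and
the result is theorem \ref{thm:main}. No lemma of \cite{DKR} is used. The other
main result of \cite{DKR}, the lax functoriality of the centre, is logically
independent and already has a short proof; we include it in section
\ref{sec:centre} for completeness. Section \ref{sec:outlook} comments on the scope
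of the method.

\section{Lattice TFT with defects}\label{sec:setup}

This section contains only definitions. They are those of
\cite[Sec.\,3.1--3.6]{DKR}, up to two small generalisations which we point out
when they occur. Throughout, $k$ is a field and algebras are associative and unital.

\subsection{Bordisms and cell decompositions}

Fix sets $D_2,D_1,D_0$ of labels for phases, domain walls and junctions. Each
$x\in D_1$ has a source $s(x)$ and a target $t(x)$ in $D_2$, and each element of
$D_0$ prescribes the cyclic sequence of labelled, oriented walls which meet at a
junction.

An object $U$ of the category $\bord$ is an ordered disjoint union of circles with
finitely many signed marked points, labelled in $D_1$. The components of the
complement of these points are labelled in $D_2$. We call them \emph{arcs}, also
in the case of a circle without marked points.

A bordism $M:U\to V$ is a compact oriented surface whose boundary is parametrised
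by $U$ and $V$, together with a defect graph $\Gamma\subset M$. The graph consists
of finitely many oriented interior points, the \emph{junctions}, and of oriented
\emph{walls}. A wall is a circle or an interval, and each end of an interval lies
at a junction or meets $\partial M$ transversally in a marked point. The components
of $M\setminus\Gamma$, including their points on $\partial M$, are the
\emph{regions}. Regions, walls and junctions carry labels in $D_2$, $D_1$ and $D_0$
which extend those on the boundary. A wall labelled $x$ has $t(x)$ on its left and
$s(x)$ on its right, as in \cite[Fig.\,2]{DKR}.

We read all boundary circles clockwise. Then $M$ lies to the left of its in-going
boundary $\din M$ and to the right of its out-going boundary, and a marked point
has sign $+$ if its wall runs from right to left.

Morphisms are bordisms up to diffeomorphisms preserving the orientations, the
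labelled graph and a base point on each boundary circle. In addition there are
formal permutations of circles, which include the identities. Composition is
gluing, the tensor product is disjoint union, and $C_U$ denotes the cylinder over $U$.

\medskip

A \emph{cell decomposition} $\tilde M$ presents $M$ as a finite set of polygons
with some of their sides glued in pairs. The vertices avoid $\Gamma$, and each edge
is crossed by $\Gamma$ at most once, transversally. Each polygon is of one of three
types:
\begin{enumerate}
\item it does not meet $\Gamma$;
\item it meets $\Gamma$ in one wall segment joining two different sides;
\item it meets $\Gamma$ in one junction and in segments joining that junction to
different sides.
\end{enumerate}
We write $\tilde U,\tilde V$ for the induced decompositions of $U,V$. Cell
decompositions exist: triangulate $M$ with $\Gamma$ as a subcomplex and take the
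dual cells.\footnote{In \cite{DKR} every side of a polygon of type 3 must be
crossed. We do not need this restriction, and dropping it admits junctions without
walls. For a junction with walls it can be met by drawing a smaller polygon around
the junction, with one vertex in each sector, and joining each new vertex to an old
one in the same sector.}

\subsection{Algebraic data}

To each $a\in D_2$ we assign a \emph{Frobenius algebra with trace pairing} $A_a$.
This is a finite-dimensional algebra on which the form $(y,z)\mapsto\eps(yz)$ is
non-degenerate, where $\eps(y)$ is the trace of left multiplication by $y$. Let
$\beta=\sum_l a_l'\otimes a_l$ be the copairing, with $a_l,a'_l$ dual bases for
this symmetric form. To each $x\in D_1$ we assign a finite-dimensional
$A_{t(x)}$-$A_{s(x)}$-bimodule $X_x$. Its dual $X_x^*$ is a bimodule via
$(a.\xi.a')(y)=\xi(a'.y.a)$.

Let $Y_1,\dots,Y_m$, $m\ge1$, be bimodules such that the algebra acting on $Y_r$
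from the right acts on $Y_{r+1}$ from the left, with $r$ taken modulo $m$. The
\emph{cyclic tensor product}
\be
 \pi:Y_1\otimes\cdots\otimes Y_m\longrightarrow\cyc(Y_1,\dots,Y_m)
\ee
is the quotient by the relations $y.a\otimes z=y\otimes a.z$ in each of the $m$
gaps, including the gap between $Y_m$ and $Y_1$. Inserting the copairing in every
gap, $y\otimes z\mapsto\sum_l y.a_l'\otimes a_l.z$, gives an endomorphism
$p_\otimes$ of $Y_1\otimes\cdots\otimes Y_m$. It factors through $\pi$, as lemma
\ref{lem:local} will confirm, and we define $e$ by
\be
 p_\otimes=e\circ\pi \ .
\ee
If $m>1$, an entry $Y_r=A_a$ can be absorbed into a neighbour by the action. We use
this to identify cyclic tensor products which differ only by such entries.

An oriented circle transversal to the walls determines a list of bimodules. It has
an entry $X_x$ whenever a wall $x$ crosses from right to left, and an entry $X_x^*$
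whenever it crosses from left to right. If there are no crossings, the list
consists of the algebra of the surrounding phase. For a circle $O$ in an object we
set
\be
 T(O):=\text{the cyclic tensor product of the list of $O$} \ ,
\ee
and $T(U)$ is the tensor product of these spaces over the circles of $U$.

Finally, to each junction label and each orientation of the junction we assign a
linear form $\varphi$ on the cyclic tensor product of the list of a small
anti-clockwise circle around it. More precisely, there is one form for every
starting point of the list, and these are required to agree under cyclic
permutations of the factors.\footnote{In \cite{DKR} the forms for the two
orientations come from a single datum. We need no relation between them.}

\subsection{The state sum}

Let $\tilde M$ be a cell decomposition of $M:U\to V$. For an oriented edge $f$ put
$Q_f=A_a$ if $f$ lies in a region labelled $a$. If $f$ is crossed by a wall $x$,
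put $Q_f=X_x$ or $Q_f=X_x^*$ by the rule above. Thus the algebra at the initial
vertex of $f$ acts from the left, and the one at the final vertex from the right.
With $\bar f$ the reversed edge, let
\be
 P_f\in Q_f\otimes Q_{\bar f}
\ee
be $\beta$ if $f$ is not crossed, and otherwise the canonical element
$\sum_l y_l\otimes y_l^*$ given by a basis and its dual. Up to the order of the
factors it does not depend on the orientation of $f$.

To a polygon $p$ with anti-clockwise sides $f_1,\dots,f_m$ we assign the linear
form $F_p$ on $Q_{f_1}\otimes\cdots\otimes Q_{f_m}$ given by
\be\label{eq:F}
 F_p(q_1\otimes\cdots\otimes q_m)=
 \begin{cases}
  \eps(q_1q_2\cdots q_m) & \text{for type 1} \ ,\\
  q_1(q_2\cdots q_m) & \text{for type 2} \ ,\\
  \varphi\circ\pi(q_1\otimes\cdots\otimes q_m) & \text{for type 3} \ .
 \end{cases}
\ee
For type 2, $f_1$ is the side through which the wall leaves $p$, so that
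$q_1\in X_x^*$ and $q_2\cdots q_m\in X_x$.

Let $\Tcw(\tilde U)$ be the tensor product of the $Q_f$ over the clockwise edges of
$\tilde U$. The map $\Tcw(\tilde M):\Tcw(\tilde U)\to\Tcw(\tilde V)$ tensors its
argument with one $P_f$ for each edge not in $\din M$, and then applies all the
forms $F_p$. This uses up one factor for each side of each polygon and leaves the
factors of $\Tcw(\tilde V)$. Applying $e$ and $\pi$ circle by circle, we obtain the
\emph{amplitude}
\be\label{eq:T}
 T(\tilde M):=\Big(T(U)\xrightarrow{~e~}\Tcw(\tilde U)
 \xrightarrow{\Tcw(\tilde M)}\Tcw(\tilde V)\xrightarrow{~\pi~}T(V)\Big) \ .
\ee
To a formal permutation, $T$ assigns the permutation of tensor factors.

\section{Evaluating the state sum}\label{sec:eval}

Everything in section \ref{sec:setup} commutes with extension of the ground field,
and an equality of linear maps can be tested after such an extension. We therefore
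take $k$ to be algebraically closed in this section, except in the statement of
theorem \ref{thm:main}.

\subsection{Matrix bases}\label{sec:matrix}

If $y$ lies in a nilpotent ideal of $A_a$, then $\eps(yz)=0$ for all $z$, and so
$y=0$. By Wedderburn's theorem, a finite-dimensional algebra over an algebraically
closed field without non-zero nilpotent ideals is a sum of matrix algebras. Hence
\be
 A_a=\bigoplus_{i\in I_a}\mathrm{Mat}_{n_i}(k) \ .
\ee
We call the elements of $I_a$ \emph{colours}. For each colour $i$ take a set of
$n_i$ \emph{indices of colour $i$}, these sets being disjoint, and write
$E^i_{\mu\nu}$ for the matrix units. Then $\eps(E^i_{\mu\nu})=n_i\delta_{\mu\nu}$.
Non-degeneracy forces $n_i\neq0$ in $k$, and
\be\label{eq:beta}
 \beta=\sum_{i,\mu,\nu}n_i^{-1}\,E^i_{\mu\nu}\otimes E^i_{\nu\mu} \ .
\ee

Single out one index $o$ of each colour, and choose a basis $B^x_{ij}$ of
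$E^i_{oo}X_xE^j_{oo}$. For $b\in B^x_{ij}$ set $b_{\mu\nu}=E^i_{\mu o}\,b\,E^j_{o\nu}$.
For fixed $\mu,\nu$ these vectors form a basis of $E^i_{\mu\mu}X_xE^j_{\nu\nu}$, so
together they form a basis of $X_x$. Let $b^*_{\nu\mu}\in X_x^*$ be the vector dual
to $b_{\mu\nu}$.

Each of $A_a$, $X_x$, $X_x^*$ now has a basis of the form $g_{\mu\nu}$, where the
\emph{letter} $g$ is one of the symbols $E^i$, $b$, $b^*$. A letter has a left and a
right colour, and $\mu,\nu$ run over the indices of these colours. In all three
cases
\be\label{eq:rule}
 E^i_{\kappa\lambda}\,.\,g_{\mu\nu}=\delta_{\lambda\mu}\,g_{\kappa\nu} \ ,\qquad
 g_{\mu\nu}\,.\,E^j_{\kappa\lambda}=\delta_{\nu\kappa}\,g_{\mu\lambda} \ .
\ee
With $(E^i)^*=E^i$ and $b^{**}=b$, the edge tensors read
\be\label{eq:P}
 P_f=\sum_{g,\mu,\nu}w(g)\;g_{\mu\nu}\otimes g^*_{\nu\mu} \ ,\qquad
 w(E^i)=n_i^{-1} \ ,\quad w(b)=w(b^*)=1 \ .
\ee

Consider a cyclic tensor product of bimodules $Y_1,\dots,Y_m$ of these three kinds.
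A \emph{word} is a sequence $\underline g=(g^1,\dots,g^m)$ of letters, one from each
$Y_r$, such that the left colour $i_r$ of $g^r$ equals the right colour of
$g^{r-1}$ for all $r$ modulo $m$. We call a basis tensor \emph{matched} if it has
the form
\be\label{eq:matched}
 g^1_{\mu_1\mu_2}\otimes g^2_{\mu_2\mu_3}\otimes\cdots\otimes g^m_{\mu_m\mu_1} \ .
\ee

\begin{lem}\label{lem:local}
(i) The map $\pi$ vanishes on unmatched basis tensors. It sends \eqref{eq:matched}
to a vector $[\underline g]$ which depends only on the word, and these vectors form
a basis of $\cyc(Y_1,\dots,Y_m)$.
\\[.3em]
(ii) The map $p_\otimes$ factors through $\pi$, and $e[\underline g]$ is
$(n_{i_1}\cdots n_{i_m})^{-1}$ times the sum of \eqref{eq:matched} over
$\mu_1,\dots,\mu_m$.
\\[.3em]
(iii) The form $F_p$ vanishes on unmatched basis tensors. Its value on
\eqref{eq:matched} is $n_i$ for type 1, where all letters equal $E^i$; it is
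$\delta_{bb'}$ for type 2, where $b^*$ and $b'$ are the letters on the crossed
sides; and it is $\varphi[\underline g]$ for type 3.
\end{lem}

\begin{proof}
Different gaps involve different indices, so we may look at one gap at a time and
suppress the other indices. By \eqref{eq:rule}, moving $E^i_{\kappa\lambda}$ across
the gap in $g_{\cdot\nu}\otimes h_{\rho\cdot}$ gives the relation
\be
 \delta_{\nu\kappa}\;g_{\cdot\lambda}\otimes h_{\rho\cdot}
 =\delta_{\lambda\rho}\;g_{\cdot\nu}\otimes h_{\kappa\cdot} \ .
\ee
These relations say precisely that a tensor with two different indices in the gap
is zero, and that a repeated index may be changed within its colour. This is (i).
By \eqref{eq:beta} and \eqref{eq:rule}, inserting $\beta$ sends
$g_{\cdot\nu}\otimes h_{\rho\cdot}$ to
$\delta_{\nu\rho}\,n_i^{-1}\sum_\lambda g_{\cdot\lambda}\otimes h_{\lambda\cdot}$,
where $i$ is the colour of $\nu$. This gives (ii). For (iii), multiply out the first
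two lines of \eqref{eq:F} by \eqref{eq:rule}, and apply (i) to the third.
\end{proof}

\begin{defn}
A \emph{state} of a bordism $M$ assigns a colour in $I_a$ to each region labelled
$a$, and an element of $B^x_{ij}$ to each wall labelled $x$, where $i$ and $j$ are
the colours on its left and right. A state of an object is defined in the same way,
with arcs and marked points in place of regions and walls.
\end{defn}

A state $\gamma$ of $M:U\to V$ restricts to states $\gamma|_U$ and $\gamma|_V$.
Around each junction $u$ it spells a word, and we write $\varphi_u(\gamma)$ for the
value of the junction form on that word.

Absorbing an algebra factor into its neighbour deletes a letter $E^i$ from a word.
So for every decomposition $\tilde U$, the words on its circles correspond to the
states of $U$, and lemma \ref{lem:local}\,(i) gives one and the same basis of
$T(U)$, indexed by these states.

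\subsection{Cells and regions}

For a region $R$ of $M$ define
\be
 \chi_\mathrm{in}(R):=\chi(R)-\chi(R\cap\din M) \ ,
\ee
where $\chi$ is the alternating sum of Betti numbers. Given $\tilde M$, let
$K_R$ be the subcomplex formed by the closed cells contained in $R$.

\begin{lem}\label{lem:euler}
The complex $K_R$ is connected. If $c_d$ is the number of its $d$-cells which do
not lie in $\din M$, then $c_0-c_1+c_2=\chi_\mathrm{in}(R)$.
\end{lem}

\begin{proof}
View each polygon of type 2 or 3 as a cone over its boundary, with apex on the wall
or at the junction, in such a way that the wall segments are rays. Pushing away from
the apex retracts the complement of $\Gamma$ in this polygon onto the complement of
$\Gamma$ in its boundary. Next, retract the two halves of each crossed edge onto
their end vertices. Together this is a deformation retraction of $R$ onto $K_R$.
The second step alone retracts $R\cap\din M$ onto $K_R\cap\din M$. Hence $K_R$ is
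connected and $\chi_\mathrm{in}(R)=\chi(K_R)-\chi(K_R\cap\din M)=c_0-c_1+c_2$.
\end{proof}

\subsection{A formula without cells}

\begin{lem}\label{lem:formula}
Let $\tilde M$ be any cell decomposition of $M:U\to V$, and let $\sigma,\tau$ be
states of $U,V$. The corresponding matrix element of \eqref{eq:T} is
\be\label{eq:formula}
 T(\tilde M)_{\tau\sigma}~=
 \sum_{\substack{\gamma\text{ state of }M\\ \gamma|_U=\sigma,\ \gamma|_V=\tau}}
 ~\prod_{\text{regions }R}n_{\gamma(R)}^{\,\chi_\mathrm{in}(R)}
 \prod_{\text{junctions }u}\varphi_u(\gamma) \ .
\ee
\end{lem}

\begin{proof}
Expand $e(\sigma)$ by lemma \ref{lem:local}\,(ii) and each $P_f$ by \eqref{eq:P}.
A term of the expansion puts a letter on every edge and an index at each of its two
ends. We use lemma \ref{lem:local}\,(iii) to discard terms which vanish.

First, the two indices at each corner of a polygon must agree. Since $M$ is a
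surface, the edge ends at a vertex form a cycle or a row in which neighbours share a
corner. So there is a single index $\mu_v$ at each vertex $v$. In particular the
tensors on the boundary circles are matched.

Second, an uncrossed edge carries a letter $E^i$ and so has the same colour at both
ends. As $K_R$ is connected, all vertices in a region $R$ have the same colour.

Third, every wall crosses some edge, and successive crossings are joined by polygons
of type 2. These force the same element $b$ to occur all along the wall.

The remaining terms therefore correspond bijectively to pairs consisting of a state
$\gamma$ of $M$ with $\gamma|_U=\sigma$ and a choice of index $\mu_v$ of colour
$\gamma(R)$ for each vertex $v\in R$. After applying $\pi$, such a term is a
multiple of the basis vector $\gamma|_V$. The junction polygons contribute
$\prod_u\varphi_u(\gamma)$ to the coefficient, and crossed edges and polygons of
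type 2 contribute $1$. Nothing depends on the $\mu_v$, so we can sum over them. With
$n=n_{\gamma(R)}$, the cells of $K_R$ then contribute as follows:
\begin{center}
\begin{tabular}{l|c|l}
cell of $K_R$ & factor & origin\\ \hline
vertex not in $\din M$ & $n$ & sum over $\mu_v$\\
edge not in $\din M$ & $n^{-1}$ & $P_f$\\
polygon & $n$ & $F_p$\\
vertex in $\din M$ & $n\cdot n^{-1}$ & sum over $\mu_v$, and $e$\\
edge in $\din M$ & $1$ & carries no $P_f$
\end{tabular}
\end{center}
The product is $n^{c_0-c_1+c_2}$, which equals $n^{\chi_\mathrm{in}(R)}$ by lemma
\ref{lem:euler}.
\end{proof}

\subsection{The defect TFT}\label{sec:functor}

We can now prove \cite[Thm.\,3.8]{DKR}.

\begin{thm}\label{thm:main}
Let $k$ be any field, and fix data as in section \ref{sec:setup}.
\\[.3em]
(i) The amplitude $T(M):=T(\tilde M)$ depends only on the morphism $M$, and not on
the cell decomposition of $M$ or of its boundary.
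\\[.3em]
(ii) $T(C_U)=\id_{T(U)}$ for every object $U$.
\\[.3em]
(iii) $T$ is a symmetric monoidal functor from $\bord$ to finite-dimensional
$k$-vector spaces.
\end{thm}

\begin{proof}
The maps \eqref{eq:T} are defined over $k$, and all claims are equalities between
them. We check these over an algebraic closure, where \eqref{eq:formula} applies.
\\[.3em]
(i) The right hand side of \eqref{eq:formula} involves no cells and is unchanged
under equivalences of bordisms.
\\[.3em]
(ii) The states of $C_U$ are those of $U$, and each has the same restriction to both
ends. There are no junctions, and each region retracts onto its in-going arc, so
that $\chi_\mathrm{in}(R)=0$.
\\[.3em]
(iii) Let $M:U\to V$ and $N:V\to W$ be bordisms. A state of $N\circ M$ is the same
as a pair of states of $M$ and $N$ which agree on $V$. Each junction lies in exactly
one of $M$ and $N$. For a region $R$ of $N\circ M$, additivity of $\chi$ gives
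\be
 \chi(R)-\chi(R\cap U)=\big(\chi(R\cap M)-\chi(R\cap U)\big)
 +\big(\chi(R\cap N)-\chi(R\cap V)\big) \ .
\ee
Thus $\chi_\mathrm{in}(R)$ is the sum of $\chi_\mathrm{in}$ over the regions of $M$
and $N$ contained in $R$. The summands of \eqref{eq:formula} are therefore
multiplicative, and summing over the common state on $V$ gives
$T(N\circ M)=T(N)\circ T(M)$.

For a disjoint union, states are pairs of states and the summands again multiply, so
$T$ is monoidal. Composing with a formal permutation renumbers boundary circles, which
in \eqref{eq:formula} permutes the tensor factors. Hence $T$ also respects these
compositions, the identities and the symmetry.
\end{proof}

\subsection{Examples}

As a check on the normalisations, we recover two amplitudes which were computed from
cell decompositions in \cite[Sec.\,3.5,\,3.7]{DKR}. Write $z_i=\sum_\mu E^i_{\mu\mu}$
for the central idempotents and $d_{ij}=|B^x_{ij}|$. For a circle without marked
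points, decomposed with one edge, $e$ identifies the state space with the centre via
$[E^i]\mapsto z_i/n_i$.

Take first an annulus with a closed wall $x$ around its core, and with $s(x)$ on the
in-going side. Both regions have $\chi_\mathrm{in}=0$, so the amplitude is
$[E^j]\mapsto\sum_i d_{ij}[E^i]$. On the centres this is
\be
 z_j\longmapsto\sum_i \frac{n_j}{n_i}\,d_{ij}\,z_i \ ,
\ee
which is the defect operator $z\mapsto\sum_l\tr_{X_x}(y\mapsto a_l'.y.z)\,a_l$
of \cite{DKR}.

Next take an annulus with a wall $x$ whose two ends lie on the out-going circle and
which cuts off a disc labelled $s(x)$. The disc has $\chi_\mathrm{in}=1$ and the other
region has $\chi_\mathrm{in}=0$, so that
\be
 [E^i]\longmapsto\sum_j n_j\sum_{b\in B^x_{ij}}[b,b^*] \ .
\ee
By lemma \ref{lem:local}\,(ii), $e$ sends the right hand side to
$n_i^{-1}\sum_{j,b,\mu,\nu}b_{\mu\nu}\otimes b^*_{\nu\mu}$. As an endomorphism of
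$X_x$ this is the action of $z_i/n_i$. So the amplitude sends a central element to
its action on $X_x$, again as in \cite{DKR}.

\section{The centre of an algebra}\label{sec:centre}

Here we record a proof of \cite[Thm.\,4.12]{DKR}. It is in substance the argument of
\cite{DKR} and of Grady and Oren \cite{GO}, shortened by a universal property, and we
claim no new idea for it.

The bicategory $\mathbf{CAlg}(k)$ has commutative $k$-algebras as objects. A
1-morphism $A\to B$ is an algebra $S$ with two \emph{legs}, namely algebra maps from
$A$ and $B$ into the centre $Z(S)$. The 2-morphisms are algebra maps compatible with
the legs, and composition is $S'\otimes_BS$. An algebra map out of $S'\otimes_BS$ is
the same as a pair of algebra maps out of $S'$ and $S$ which have commuting images and
agree on $B$.

For an algebra map $f:A\to B$, let $Z(f)\subset B$ be the commutant of $f(A)$. It
contains $Z(B)$ and $f(Z(A))$ and commutes with both. So it is a 1-morphism
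$Z(A)\to Z(B)$, whose legs are $f$ and the inclusion.

\begin{thm}
The assignments $A\mapsto Z(A)$ and $f\mapsto Z(f)$ define a lax functor from
$k$-algebras to $\mathbf{CAlg}(k)$. Its unit transformations are identities, and its
multiplication transformations are
\be
 m_{g,f}:Z(g)\otimes_{Z(B)}Z(f)\longrightarrow Z(gf) \ ,\qquad
 y\otimes z\longmapsto y\,g(z) \ ,
\ee
for $f:A\to B$ and $g:B\to C$.
\end{thm}

\begin{proof}
The subalgebras $Z(g)$, $g(Z(f))$ and $gf(A)$ of $C$ commute pairwise. Hence the
inclusion and $g$ map $Z(g)$ and $Z(f)$ into $Z(gf)$, with commuting images. Both maps
restrict to $g$ on $Z(B)$, so they induce the algebra map $m_{g,f}$. It respects the
legs, as it is the inclusion on $Z(C)$ and $gf$ on $Z(A)$.

The 1-morphism $Z(\id_A)$ is the identity of $Z(A)$, and $m_{\id,f}$ and $m_{f,\id}$
are the actions of the legs, that is, the unit isomorphisms. Given $h:C\to D$, the two
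sides of the associativity condition are algebra maps which restrict to the inclusion,
to $h$ and to $hg$ on the three tensor factors $Z(h)$, $Z(g)$ and $Z(f)$. They
therefore agree. Naturality is automatic, as the source has only identity 2-morphisms.
\end{proof}

\section{Outlook}\label{sec:outlook}

We close with two comments on the scope of the argument in section \ref{sec:eval}.
\begin{enumerate}
\item
The proof of theorem \ref{thm:main} from \eqref{eq:formula} never uses that the $n_i$
are integers. Replacing them by arbitrary non-zero scalars still gives a defect TFT.
This is the freedom of adding Euler weights considered in \cite{CRS,CM}.
\item
Matrix units are available because the algebras live in vector spaces, which is the
setting of \cite[Thm.\,3.8]{DKR}. For algebras in a general pivotal bicategory, as in
the orbifold construction of \cite{CR}, there need be no such basis, and our argument
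does not replace the local moves used there. It would be interesting to know for which
orbifolds a similar evaluation is possible.
\end{enumerate}

\end{document}
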